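# The Exact Size of Selection Networks for Three Elements, and Second-Order Terms for More

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that selecting the three largest of $n$ inputs with a comparator network takes exactly $2n-6+\lceil\log_2(n-2)\rceil$ comparators, and that finding the third largest takes exactly $2n-5+\lceil\log_2(n-1)\rceil$. This closes a gap left by Yao in 1974. For a fixed number $t$ of selected elements, we show that Alekseev's lower bound is tight up to an additive constant if and only if $t$ is a power of two. For every other $t$ we prove that it falls short by at least an explicit power of $\log n$, and we determine the order of the shortfall whenever $t$ is at most four below a power of two.

## 1 Introduction

Finding the few largest items of a list is one of the oldest comparison problems. In hardware, in oblivious computation and in encodings of cardinality constraints, the comparisons must be fixed in advance, and the algorithm becomes a comparator network.

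Let $U_t(n)$ be the least number of comparators in a network that moves the $t$ largest of $n$ inputs, in any order, to $t$ fixed outputs. Let $V_t(n)$ be the least number needed to move the $t$-th largest to a fixed output. Throughout, $\lg=\log_2$ and
$$r=\lceil\lg(t+1)\rceil,\qquad\text{so that}\qquad 2^{r-1}\le t<2^r .$$

Alekseev [2] proved $U_t(n)\ge r(n-t)$, which holds with equality for $t=1$ and $t=2$. We call the difference $X_t(n)=U_t(n)-r(n-t)$ the *excess*.

Yao [8] determined $U_3(n)$ to within an additive constant of 2. He also showed that for fixed $t$
$$X_t(n)=O\big((\log n)^{\lceil\lg((t+1)/3)\rceil}\big).$$
Knuth [5, §5.3.4] records the first result as $U_3(n)=2n+\lg n+O(1)$, and gives bounded excess for $t=4$ as an exercise.

Later work has treated large $t$, as in Pippenger [6] and Jimbo and Maruoka [4], or step inequalities and exact values for small $n$, as in [9]. To our knowledge, the gap for $t=3$ has remained open, and for fixed $t$ no lower bound on the excess growing faster than $\log n$ was known.

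In Section 3 we close the gap, determining $U_3(n)$ and $V_3(n)$ for all $n$. The proof turns an optimal network into one with about half as many inputs and smaller excess.

In Section 4 we construct networks of bounded excess for every power of two. In Section 5 we prove a lower bound showing that no other $t$ admits them.

Finally, in Section 6 we match this lower bound for $t$ just below a power of two. Yao's error term turns out to have the right order for $t=2^r-1$, while for $t=2^r-4$ with $r\ge4$ the excess is not a power of $\log n$ at all. For small $t$ the order of the excess is as follows.

| $t$ | 4, 8, 16 | 3, 5, 6, 9 | 12 | 7, 13, 14 | 15 |
|---|---|---|---|---|---|
| $X_t(n)$ | $O(1)$ | $\Theta(\log n)$ | $\Theta(\log n\log\log n)$ | $\Theta(\log^2 n)$ | $\Theta(\log^3 n)$ |

## 2 Preliminaries

**Networks.** A comparator consumes two wires and produces two new ones. The *winner* carries the larger value and the *loser* the smaller. A network on $n$ inputs is a sequence of comparators, each consuming two of the $n$ wires present at that time. Its *outputs* are the wires present at the end, and its *size* is the number of comparators.

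In a *$t$-selector*, $t$ outputs are *selected*, the others are *rejected*, and the selected outputs always carry the $t$ largest values. Repeated tournaments give $U_t(n)\le tn$. The excess of a $t$-selector is its size minus $r(n-t)$. Constants in asymptotic notation may depend on $t$.

**Lighting.** A set $A$ of inputs *lights* a wire if that wire carries 1 when the inputs in $A$ are 1 and all others are 0. Lighting is monotone in $A$, and at any time exactly $|A|$ wires are lit. By the zero-one principle [5], a network is a $t$-selector exactly if no set of $t$ inputs lights a rejected output. Every set of $t$ inputs then lights all selected outputs.

For a set $C$ of inputs, let $c_C(w)$ be the least $|A|$ such that $A\cup C$ lights the wire $w$. For a comparator with inputs $u,v$, this quantity is $\min\{c_C(u),c_C(v)\}$ at the winner and at most $c_C(u)+c_C(v)$ at the loser.

**Levels.** The inputs have *level* 0. If a comparator has inputs of levels $l'\le l$, its winner has level $l'$ and its loser has level $l+1$.

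**Lemma 1** (Alekseev [2]). *A wire $w$ of level $l$ has $c_\emptyset(w)\le2^l$. In a $t$-selector every rejected output has level at least $r$, and the excess is*
$$\sum_{w\text{ selected}}\operatorname{level}(w)+\sum_{w\text{ rejected}}(\operatorname{level}(w)-r).$$

*Proof.* The first claim follows by induction and implies the second. Each comparator raises the sum of the levels by one, which gives the third. ∎

**Pruning.** To *prune* a set $Z$ of inputs, fix them to 0 and place a token on each. A token that reaches a comparator alone moves to the loser. If two tokens meet, one moves to each output, and we may choose which. A move to a loser is a *loss*.

Deleting all comparators met by tokens leaves a network on the remaining inputs, with unchanged values on the token-free wires. The number of deleted comparators equals the total number of losses. Dually, one can fix an input to 1 and delete the comparators on its path, as in Van Voorhis [7].

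**The Cube.** Our constructions start from the following network, which is essentially Yao's [8]. Let $h=\lceil\lg n\rceil$ and $[h]=\{1,\dots,h\}$. Name the $n$ channels by the sets $S\subseteq[h]$ that encode $0,\dots,n-1$ in binary. This family is closed under taking subsets and contains all singletons.

In round $j=1,\dots,h$, every channel $S\ni j$ with $|S\cap[j-1]|<r$ is compared with $S\setminus\{j\}$. The winner goes to $S\setminus\{j\}$. We call this network the *cube*.

**Lemma 2** (Cube Outputs). *At the end of the cube, channel $S$ has level $\min\{|S|,r\}$. If fewer than $2^r$ inputs are 1, the lit channels form a family closed under taking subsets. In particular, no channel with $|S|\ge r$ is lit.*

*Proof.* By induction, channel $S$ has level $\min\{|S\cap[j]|,r\}$ after round $j$.

The second claim is the usual compression argument. Suppose that before round $j$ the lit family is closed under deleting elements of $[j-1]$. Then every lit $S$ has $|S\cap[j-1]|<r$, so the omitted comparators would see only zeros.

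Treating absent channels as 0, round $j$ therefore replaces the values on each pair $S\setminus\{j\}$, $S$ by their maximum and minimum. Both operations are monotone, so the earlier closure is preserved. Closure under deleting $j$ is gained. ∎

## 3 Selecting Three Elements

We first describe how an optimal 3-selector must begin.

**Definition 3** (Regular Comparators). Scan the comparators in order, attaching a set of inputs, its *cover*, to each wire of level at most 1. The input $x$ has cover $\{x\}$. A comparator is *regular* if it is of one of two kinds.

1. Both inputs have level 0, with covers $P$ and $Q$. Both outputs get the cover $P\cup Q$, and the loser gets the *split* $\{P,Q\}$.
2. Both inputs have level 1, and their covers are disjoint. The winner gets the union of the covers and the splits of both inputs.

The scan stops at the first comparator that is not regular.

Three facts hold by induction during the scan.

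- The covers of the current level-0 wires partition the inputs, and $A$ lights such a wire exactly if it meets the cover.
- The cover of a level-1 wire is the disjoint union of the parts of its splits, and $A$ lights the wire exactly if it meets both parts of some split.
- No set of three inputs lights the loser of a comparator of the second kind.

**Lemma 4** (The First Irregular Comparator). *A 3-selector of minimum size on $n\ge5$ inputs has a comparator that is not regular. The first such comparator has an input of level 1, and its loser is lit by some set of three inputs.*

*Proof.* Suppose all comparators are regular, and let $a$ outputs have level 0. Outputs of level at most 1 are selected, so at most $3-a$ have level 1.

Each comparator of the first kind on the path of an input $x$ creates a level-1 wire covering $x$. Two such wires are never merged, so the path has at most $3-a$ comparators. Hence $n\le a2^{3-a}\le4$, a contradiction.

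Let $g$ be the first irregular comparator. If no set of three inputs lit one of its input wires, we could delete $g$ and pass the other input to the winner, obtaining a smaller 3-selector. So both inputs of $g$ have level at most 1.

Either their levels are 0 and 1, or both have level 1 and their covers share an input $x$. In the first case $1+2$ inputs light the loser. In the second case $x$ and one further input for each wire light it. ∎

Next we use this comparator to discard almost half of the inputs.

**Lemma 5** (Halving). *For $n\ge5$ there is an integer $n'$ with $n/2+1\le n'<n$ and*
$$U_3(n)\ge U_3(n')+2(n-n')+1 .$$

*Proof.* Let $N$ be a 3-selector of minimum size, $g$ its first irregular comparator, and $u$ an input of $g$ of level 1. Write the splits of $u$ as $\{P_i,Q_i\}$ with $|P_i|\le|Q_i|$. Put $Z=\bigcup_iP_i$ and $k=|Z|$. Let $m$ be the number of inputs outside the cover of $u$, so that $1\le k\le(n-m)/2$.

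Consider pruning $Z$. All but one of the tokens from $P_i$ lose in the tournament that forms the wire with cover $P_i$. The last one loses against the wire with cover $Q_i$. So every token suffers its first loss at a comparator of the first kind, and $u$ carries a token.

Until its second loss, a token stays on wires of level at most 1 in $N$. Hence *a token ending on a rejected output of $N$ has lost at least twice.*

*Case $m\ge2$.* Prune $Z$, leaving $n'=n-k\ge n/2+1$ inputs. Any three of them light all selected outputs, so no token ends on one. The result is a 3-selector, and every token loses at least twice.

Let the token on $u$ lose at $g$, which is at least its second loss. The loser of $g$ is not a selected output, as it carries a token. By Lemma 4 it is not a rejected output either. So it enters another comparator, where we let this token lose again. At least $2k+1=2(n-n')+1$ comparators are deleted.

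*Case $m\le1$.* Form $N'$ by cutting the wire $u$. It becomes a rejected output, and a new input $y$ takes its place at $g$. Now prune $Z$ from $N'$, leaving $n'=n-k+1\ge n/2+1$ inputs. We claim that no set $A$ of three remaining inputs lights a rejected output.

If $y\notin A$, then $u$ is unlit, since $A$ misses every $P_i$. So $N'$ behaves like $N$ on $A$.

If $y\in A$, then one of the other two elements of $A$ lies in the cover of $u$, because $m\le1$. It therefore lies in some $Q_i$. Choose $p\in P_i$, and compare the run of $N'$ on $A$ with the run of $N$ on $(A\setminus\{y\})\cup\{p\}$.

In $N$, the 1 from $p$ passes alone through the tournament of $P_i$ and then meets a 1 from $Q_i$. The winner is lit in both runs, and the loser only in $N$. No other split of $u$ is lit, so this extra 1 continues along winners to $u$.

Before $g$, the runs differ only along this path from $p$ to $u$. Thus $g$ receives the same values in both runs, and all outputs of $N$ have the same values in $N'$. Moreover, $u$ is unlit in $N'$. This proves the claim.

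The pruned network is therefore a 3-selector, and no token ends on a selected output. The token ending on $u$ loses at least once, and all others at least twice. At least $2k-1=2(n-n')+1$ comparators are deleted.

In both cases $n'\le n$, and $n'=n$ would contradict the minimality of $N$. ∎

**Theorem 6** (The Three Largest Elements). *For all $n\ge3$,*
$$U_3(n)=2n-6+\lceil\lg(n-2)\rceil .$$

*Proof.* We must show $X_3(n)=\lceil\lg(n-2)\rceil$. For $n=3$ no comparator is needed. For $n=4$ the rejected output is the minimum of four inputs, which takes three comparators. For $n\ge5$, Lemma 5 gives $X_3(n)\ge X_3(n')+1$ with $n'-2\ge(n-2)/2$. The lower bound follows by induction.

The upper bound goes back to Yao [8]. Set aside two channels $p,q$ and apply the cube to the other $n-2$, with $r=2$ and $h=\lceil\lg(n-2)\rceil$. Compare each singleton channel first with $p$ and then with $q$, leaving the winners on $p$ and $q$. Select $\emptyset$, $p$ and $q$.

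If a singleton channel ends lit, then so do $p$, $q$ and, by Lemma 2, the channel $\emptyset$. This needs four lit inputs, so the network is a 3-selector. The selected outputs have level 0, the $h$ singletons have level 3, and all other outputs have level 2. The excess is $h$. ∎

**Corollary 7** (The Third Largest Element). *For all $n\ge3$,*
$$V_3(n)=2n-5+\lceil\lg(n-1)\rceil .$$

*Proof.* A network with the third largest value on a fixed output also has the two largest on a fixed pair of outputs (see also [1]). Indeed, exchanging two consecutive values in an input permutation either leaves the output unchanged or exchanges the same two values there. The second and third largest cannot be exchanged in the output, so the pair never changes.

Comparing a new input with the third largest now gives a 3-selector on $n+1$ inputs. Thus $V_3(n)\ge U_3(n+1)-1$, which is the lower bound.

For the upper bound, set aside one channel $p$ and apply the cube to the others, with $r=2$ and $h=\lceil\lg(n-1)\rceil$. This takes $2n-4-h$ comparators. Compare each singleton channel with $p$, leaving the winner on $p$. Then find the maximum $z$ of the singleton channels. This takes $2h-1$ further comparators.

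Suppose at most three inputs are lit. If $z$ is lit, so are $p$ and $\emptyset$. If $z$ is unlit, only $p$ and $\emptyset$ can be lit. By monotonicity, $z$ is lit exactly when at least three inputs are, so it carries the third largest value. ∎

## 4 Bounded Excess for Powers of Two

The excess of the cube construction comes from the channels left below level $r$. When $t$ is a power of two, we can absorb such channels into later cubes at no extra cost. In this section $t=2^{r-1}$ with $r\ge2$.

**Definition 8** (Cells). A *type* is either the symbol *root*, or a pair $(S,l)$ with $\emptyset\ne S\subseteq[r-1]$ and $|S|\le l\le r-1$. A *cell* has one incoming and one outgoing wire of each type, called *links*. It consists of a cube on the $t$ subsets of $[r-1]$, modified as follows.

- One input of the cube is the incoming root link. The other $t-1$ are inputs of the network.
- Each incoming link $(S,l)$ is compared with channel $[l-1]$ just before round $l$. The winner stays on the channel. The loser is the outgoing link $(S,l+1)$ if $l<r-1$, and is called *finished* if $l=r-1$.
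- At the end, channel $\emptyset$ is the outgoing root link, and each channel $S\neq\emptyset$ is the outgoing link $(S,|S|)$.

A cell has $\sum_S|S|+\sum_{S\ne\emptyset}(r-|S|)=r(t-1)$ comparators, which is $r$ for each network input it consumes.

We connect the cells by a de Bruijn graph, so that the links entering a cell have separate recent histories. Identify the types with $\mathbb Z_T$, where $T$ is their number, and let $W=rt$. A *stage* has one cell for each word in $\mathbb Z_T^W$. The outgoing link of type $z_1+a$ of cell $z_1\cdots z_W$ enters cell $z_2\cdots z_Wa$ of the next stage.

Each cell then sends and receives each type once. The links entering the first stage are inputs of the network.

**Lemma 9** (Finished Wires). *No set of $t$ inputs lights a finished wire in stage $W$ or later.*

*Proof.* Consider the $W$ consecutive stages ending with the cell that contains this wire, and renumber them $1,\dots,W$. The *sources* are the links entering stage 1 and the network inputs consumed by these stages. If $t$ network inputs are lit, at most $t$ sources are lit. Let $c(w)\ge1$ be the least number of lit sources that lights $w$.

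Only the ancestors of our cell matter. In these stages each ancestor has a unique path to our cell. So the links entering any one ancestor depend on pairwise disjoint sets of sources.

Inside a cell, each incoming link is attached at one place, and each round combines disjoint subcubes. Hence the two inputs of every relevant comparator depend on disjoint sets of sources. The value of $c$ at its loser is therefore the sum of the values at its inputs.

Give channel $S$ the *index* $|S\cap[j]|$ after round $j$. We claim that in stage $s$
$$c(w)\ge\min\Big\{2^l,\ \frac{s+l}{r}\Big\}\quad\text{for a channel of index }l,\tag{1}$$
$$c(w)\ge\min\Big\{2^{l-1}+1,\ \frac{s+l-1}{r}\Big\}\quad\text{for an incoming link }(S,l).\tag{2}$$

Bound (1) is trivial for $l=0$, and (2) is trivial for $s=1$. We check the remaining steps in order.

- A cube comparator with inputs of index $l$ preserves (1) at its winner. Its loser has $c\ge\min\{2^{l+1},(s+l)/r+1\}$, which gives (1) for index $l+1$.
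- When a link $(S,l)$ meets a channel of index $l-1$, the winner satisfies (1). The loser has $c\ge\min\{2^l+1,(s+l-1)/r+1\}$. As $r\ge2$, this gives (2) for type $(S,l+1)$ in stage $s+1$.
- For a final channel of index $l\ge1$, bound (1) implies (2) in stage $s+1$, since $2^l\ge2^{l-1}+1$.

The second step with $l=r-1$ and $s=W=rt$ shows that the finished wire has $c\ge t+1$. ∎

**Theorem 10** (Powers of Two). *If $t$ is a power of two, then $X_t(n)=O(1)$.*

*Proof.* The case $t=1$ is a tournament. Otherwise use as many stages as the $n$ inputs allow, which takes at most $rn$ comparators. Reject the finished wires of stage $W$ and later.

What remains are the earlier finished wires, the links leaving the last stage, and the unused inputs. Their number is bounded in terms of $t$, so a $t$-selector on them has size $O(1)$. ∎

## 5 A General Lower Bound

Van Voorhis [7] bounds the size of a sorting network using the tree formed by the paths of single 1s. Harder [3] extends this to trees with unequal leaf values by means of Huffman's algorithm. We also charge a Huffman-type cost for merging unequal weights, but we iterate it through successive levels. The binomial sums that result also appear in Yao's bound on the delay of selection networks [8].

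**Definition 11** (Cost Functions). For $m\ge0$, let $\phi_m\colon[0,1]\to[0,1]$ satisfy $\phi_m(0)=0$ and
$$\phi_m(2^{-L})=2^{-L}\sum_{j\le m}\binom Lj\qquad(L=0,1,2,\dots),$$
and be linear between consecutive powers of two. Thus $\phi_0(f)=f$ and $\phi_m(1)=1$. For $m<0$ put $\phi_m=\phi_0$.

**Lemma 12** (Merging Inequality). *Each $\phi_m$ is nondecreasing and concave. For $m\ge0$ and $f\le2^{-L}$ we have $\phi_m(f)\ge f\binom Lm$. For $m\ge1$ and $f+f'\le1$,*
$$\phi_m(f)+\phi_m(f')\le\phi_m(f+f')+\phi_{m-1}(f+f').$$

*Proof.* By Pascal's rule, the slope of $\phi_m$ on $[2^{-L-1},2^{-L}]$ is $\binom Lm$. This gives monotonicity and concavity. Concavity makes $\phi_m(f)/f$ nonincreasing, which gives the second claim.

Pascal's rule also gives $2\phi_m(f/2)=\phi_m(f)+\phi_{m-1}(f)$ at powers of two, and hence everywhere. Combine this with concavity. ∎

We state the next bound with a fixed set $C$ of inputs, because Section 6 needs this generality. Call a wire *fresh* if it is an input of the network or a loser.

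**Lemma 13** (Marking Bound). *Consider a $t$-selector with excess $X$, and sets $C$ and $Y\ne\emptyset$ of its inputs. Let $l_0\ge0$, $i\ge1$ and $b>2^{l_0-1}$ be integers with $l_0+i\le r$ and*
$$|C|+1+(b2^i-1)2^{r-l_0-i}\le t.\tag{3}$$
*Suppose there are $K$ fresh wires $w$ of level $l_0$, each with $c_{C\cup\{y\}}(w)\le b-1$ for some $y\in Y$. Then $X\ge K\phi_i(1/|Y|)-t$.*

*Proof.* Put $a_k=b2^k-1$ for $0\le k\le i$, and $a_k=a_i2^{k-i}$ for $k\ge i$. The assumption on $b$ gives $2^{l_0+k-1}\le a_k$ whenever $l_0+k\ge1$.

For a wire $w$ of level $l_0+k$, define its set of *marks* and its *weight* by
$$F(w)=\{y\in Y: c_{C\cup\{y\}}(w)\le a_k\},\qquad \phi_{i-k}\big(|F(w)|/|Y|\big).$$
Wires below level $l_0$ have weight 0. A wire with a mark has $c_C(w)\le a_k+1$.

We show that no comparator decreases the total weight. Let its inputs be $u$ and $v$, where $v$ has level $l_0+k$ with $k\ge0$ and the level of $u$ is not larger. Let $z$ be its loser. The winner has every mark of each input on its own level.

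*Unequal levels.* The winner weighs at least as much as $u$, and $c_\emptyset(u)\le a_k$. If $k\ge i$, this gives $F(z)\supseteq F(v)$. If $k<i$ and $v$ has a mark, then $c_C(z)\le2a_k+1=a_{k+1}$, so $z$ has weight 1. In every case $z$ weighs at least as much as $v$.

*Equal levels, $k\ge i$.* The winner's marks include $F(u)\cup F(v)$, and $F(z)\supseteq F(u)\cap F(v)$. The weights here are linear in the number of marks.

*Equal levels, $k<i$.* If one input has no marks, the winner alone weighs enough. If the inputs share a mark, then $c_C(z)\le1+2a_k$ and $z$ has weight 1. Otherwise $F(u)$ and $F(v)$ are nonempty and disjoint. Both outputs then have all these marks, since $a_k+(a_k+1)=a_{k+1}$, and Lemma 12 applies.

A comparator whose loser has level $l_0$ has inputs of weight 0. So each of the $K$ fresh wires adds at least $\phi_i(1/|Y|)$ to the total.

By (3), a rejected output of level $r$ has no marks. Every other output weighs at most 1, and by Lemma 1 there are at most $X+t$ of them. ∎

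For the rest of the paper let
$$e=r-1-\lfloor\lg(2^r-t)\rfloor .$$
This is 0 exactly when $t$ is a power of two.

**Theorem 14** (Polylogarithmic Excess). *If $t$ is not a power of two, then for all $n\ge t$,*
$$X_t(n)\ge\binom{\lfloor\lg n\rfloor}{e}-t .$$

*Proof.* Apply Lemma 13 with $C=\emptyset$, with $Y$ the set of all inputs, and with $l_0=0$, $b=1$, $i=e$ and $K=n$. Condition (3) reads $2^r-t<2^{r-e}$, which holds by the definition of $e$. Lemma 12 bounds $n\phi_e(1/n)$ from below. ∎

Together with Theorem 10 this gives a complete characterization.

**Corollary 15** (Tightness of Alekseev's Bound). *For fixed $t$, we have $U_t(n)=n\lceil\lg(t+1)\rceil+O(1)$ if and only if $t$ is a power of two.* ∎

## 6 Second-Order Terms

We now compare Theorem 14 with constructions, for $t$ close to $2^r$.

**Lemma 16** (Finishing the Cube). *Let $t$ be fixed and not a power of two, and let $h=\lceil\lg n\rceil$.*

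1. *If $t=2^r-1$, then $X_t(n)\le\binom h{r-1}+O(h^{r-2})$.*
2. *If $2^r-3\le t\le2^r-2$, then $X_t(n)=O(h^{r-2})$.*
3. *If $2^r-7\le t\le2^r-4$, then $X_t(n)=O(h^{r-3}\log h)$. Moreover, $X_9(n)=O(h)$.*

*Proof.* Apply the cube and reject the channels with $|S|\ge r$. By Lemma 2, the cube falls short of $rn$ comparators by a *credit* of $r-|S|$ for each remaining channel $S$.

We group some of the remaining channels into classes. If at most $q$ channels of a class can be lit by $t$ inputs, we apply a $q$-selector to the class and keep only $q$ wires. Finally we apply a $t$-selector to all wires still kept, at cost at most $t$ per wire.

A $k$-subset of $[h]$ shares more than $j$ elements with $O(h^{k-j-1})$ others. Greedy colouring thus splits the $k$-sets into $O(h^{k-j-1})$ classes in which any two share at most $j$ elements.

By Lemma 2, $q$ pairwise disjoint lit $k$-sets require $1+q(2^k-1)$ lit inputs. Two lit $k$-sets sharing at most one element require at least $2^{k+1}-2$.

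For parts 1 and 2, split the $(r-1)$-sets into $O(h^{r-2})$ classes of disjoint sets. In part 1 at most two per class are lit, so each channel costs at most two comparators against a credit of one. In part 2 at most one per class is lit, and the credit suffices. In both parts $O(h^{r-2})$ wires are kept.

For part 3, split the $(r-1)$-sets into $O(h^{r-3})$ classes with intersections of size at most one. At most one per class is lit, and the credit suffices.

Split the $(r-2)$-sets into $O(h^{r-3})$ classes of disjoint sets. At most three per class are lit, so by Theorem 6 each class exceeds its credit by $O(\log h)$. For $t=9$ at most two are lit, and the credit suffices. In total $O(h^{r-3})$ wires are kept. ∎

The factor $\log h$ in part 3 cannot be dropped in general. To show this, we first choose one input and then apply the marking bound relative to it.

**Lemma 17** (An Iterated Logarithm). *If $t=2^r-4$ with $r\ge4$, then $X_t(n)=\Omega\big((\log n)^{r-3}\log\log n\big)$.*

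*Proof.* Here $e=r-3\ge1$ and $t=4b$, where $b=2^{e+1}-1$. Let $n$ be large, $h=\lfloor\lg n\rfloor$ and $D=\lfloor h/4\rfloor$. Consider a $t$-selector with excess $X$. We may assume $X\le h^e\lg h$.

*Good inputs.* The comparators with two level-0 inputs are the inner nodes of a forest, whose leaves are the inputs and which has at most $t$ roots. Fixing an input to 1 deletes all its ancestors. It leaves a $(t-1)$-selector on $n-1$ inputs, of size at least $r(n-t)$. So no input has more than $X$ ancestors, and at most $X\sqrt n$ nodes have more than $\sqrt n$ leaves below them.

Call an input *good* if it has at least $D$ ancestors and the first $D$ each have at most $\sqrt n$ leaves. At most $(t+X\sqrt n)2^D=o(n)$ inputs are not good. For good $x$ and $j\le D$, let $y_j(x)$ be a leaf below the $j$-th ancestor of $x$, on the side not containing $x$.

*Short wires.* Put $\beta_l=2^l-1$ for $l\le e+1$, and $\beta_l=b2^{l-e-1}$ for $l\ge e+1$. Call a wire $w$ of level $l$ *short* if $c_\emptyset(w)\le\beta_l$.

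A winner is short if an input on its level is short. We have $2^{l-1}\le\beta_l$ for $l\ge1$, and $2\beta_l\le\beta_{l+1}$. So a loser is short if both inputs are, or if the input of strictly higher level is. As $\beta_r=t$, a short rejected output has level above $r$.

*Labels.* Each wire $w$ of level $l\in[e+1]$ gets a set $G(w)$ of pairs $(x,j)$. We maintain that each $x$ occurs at most once in $G(w)$, and that
$$c_{\{x,y_j(x)\}}(w)\le2^l-2\quad\text{for all }(x,j)\in G(w).\tag{4}$$

The loser of a forest node gets the pairs $(x,j)$ with $x$ good and $j\le D$ for which this node is the $j$-th ancestor of $x$.

Call a comparator *clean* if its inputs have equal level $l\in[e]$ and no $x$ occurs in both their sets. Both outputs of a clean comparator get the union of these sets.

At every other comparator outside the forest, the loser gets the empty set. The winner gets the set of the input of lower level, or the larger set if the levels agree. These rules preserve (4).

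If a comparator is not clean and its higher input level $l$ lies in $[e]$, then its loser is short. For unequal levels it is lit by $2^{l-1}+2^l$ inputs. For a shared $x$ it is lit by $1+2(2^l-1)$ inputs, by (4).

*Weights.* Short wires weigh 1. Other wires of level $l\in[e]$ weigh $\phi_{e+1-l}(|G(w)|/n)$, and all remaining wires weigh 0. In addition, each fresh wire of level $e+1$ deposits $|G(w)|/n$ in a bank. No comparator decreases the sum of the weights and the bank:

- At a clean comparator with a short input, both outputs are short. At any other clean comparator, Lemma 12 applies.
- At a comparator that is not clean and whose higher level lies in $[e]$, the loser weighs 1 and the winner weighs at least as much as one input.
- If the higher level exceeds $e$, a lower input of level at most $e$ passes its weight to the winner. The other weights only count short wires, which are preserved.

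The loser of a forest node has $|G(w)|/n\le n^{-1/2}$. By Lemma 12 these losers together contribute at least $(1-o(1))D\binom{\lfloor h/2\rfloor}{e}=\Omega(h^{e+1})$. The outputs weigh at most $X+t=o(h^{e+1})$. So the bank ends with $\Omega(h^{e+1})$.

Hence some $x$ occurs in the sets of $K=\Omega(h^{e+1})$ fresh wires of level $e+1$. By (4) we may apply Lemma 13 with $C=\{x\}$, $Y=\{y_1(x),\dots,y_D(x)\}$, $l_0=e+1$ and $i=1$. Condition (3) reads $2+2(2b-1)\le t$, which holds with equality. We obtain
$$X\ge K\lfloor\lg D\rfloor/D-t=\Omega(h^e\log h).\qquad∎$$

Combining Theorem 14 with Lemmas 16 and 17 gives the second-order terms.

**Theorem 18** (Second-Order Terms). *Let $t$ be fixed and not a power of two. Then*
$$X_t(n)=\begin{cases}\dfrac{(\lg n)^{r-1}}{(r-1)!}+O\big((\log n)^{r-2}\big)&\text{if }t=2^r-1,\\[2mm]\Theta\big((\log n)^{r-2}\big)&\text{if }t=2^r-2\text{ or }t=2^r-3,\\[1mm]\Theta\big((\log n)^{r-3}\log\log n\big)&\text{if }t=2^r-4.\end{cases}$$
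*For $2^r-7\le t\le2^r-5$, the excess is $\Omega((\log n)^{r-3})$ and $O((\log n)^{r-3}\log\log n)$. Moreover, $X_9(n)=\Theta(\log n)$.* ∎

## 7 Conclusion

By halving an optimal network at its first irregular comparator, we determined $U_3(n)$ and $V_3(n)$ exactly. By absorbing leftover channels into later cubes, we reached Alekseev's bound up to a constant for every power of two. A weight argument on levels showed that every other $t$ has unbounded excess, and it gave the order of that excess for $t$ at most four below a power of two.

### 7.1 Future Work

We have not determined the order of $X_t(n)$ for every $t$. Up to $t=16$, only $t=10$ and $t=11$ remain, where a factor $\log\log n$ separates the bounds.

For larger $t$, the method of Lemma 16 needs large families of sets in which no few sets have a small downward closure. This is a Turán-type problem, so the exponent $e$ of Theorem 14 may not be the true one in general. It would also be interesting to extend the halving argument to an exact formula for $U_5(n)$.

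## References

[1] P. Afshani, R. Fagerberg, D. Hammer, R. Jacob, I. Kostitsyna, U. Meyer, M. Penschuck and N. Sitchinava. Fragile complexity of comparison-based algorithms. arXiv:1901.02857, 2019.

[2] V. E. Alekseev. Sorting algorithms with minimum memory. *Kibernetika* 5(5):99–103, 1969.

[3] J. Harder. An answer to the Bose–Nelson sorting problem for 11 and 12 channels. arXiv:2012.04400, 2020.

[4] S. Jimbo and A. Maruoka. A method of constructing selection networks with $O(\log n)$ depth. *SIAM J. Comput.* 25:709–739, 1996.

[5] D. E. Knuth. *The Art of Computer Programming, Vol. 3: Sorting and Searching*, 2nd ed. Addison-Wesley, 1998.

[6] N. Pippenger. Selection networks. *SIAM J. Comput.* 20:878–887, 1991.

[7] D. C. Van Voorhis. An improved lower bound for sorting networks. *IEEE Trans. Comput.* C-21:612–613, 1972.

[8] A. C. Yao. Bounds on selection networks. *SIAM J. Comput.* 9:566–582, 1980. Preliminary version in *Proc. 15th Symposium on Switching and Automata Theory*, 110–116, 1974.

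[9] A three-comparator step for selection networks and the optimality of the median networks on 12 and 13 inputs. arXiv:2612.27521, 2026.
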